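\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\wt}{\widetilde}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tp}{\mathsf T}

\numberwithin{equation}{section}

\title{A Global Two-Spectra Theorem for the MIT Bag Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that an arbitrary $L^2$ potential in a spherical MIT bag is determined
by energy levels alone. For any effective angular momentum, the spectra measured
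with and without a monotone electrostatic potential determine both components of
the unknown potential as soon as they interlace, which is always the case when the
applied potential is weak. The levels and their first-order shifts determine it
with no condition at all. No norming constant is used and the boundary condition
is never changed. We deduce global uniqueness results from two angular momenta,
and an extension of Borg's theorem for Sturm--Liouville operators.
\end{abstract}

\section{Introduction}

In the MIT bag model~\cite{Chodos1974}, a hadron at rest is a ball in which
quarks obey the Dirac equation, and a local boundary condition keeps them inside.
When the forces in the bag are spherically symmetric, the Dirac operator splits
into radial operators labelled by an effective angular momentum $\kappa$. Their
eigenvalues are the energy levels, and the inverse problem consists in recovering
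the forces from these levels.

\medskip\noindent
One spectrum is not enough. Serier~\cite{Serier2006} proved that it determines the
potential once it is completed by norming constants, but these are not energy
levels. The classical substitute, due to Borg~\cite{Borg1946} and adapted to Dirac
systems in~\cite{GD1975}, is a second spectrum with another boundary condition.
In the bag, however, the boundary condition is part of the model. This leads to
the following question. Can an arbitrary potential be recovered from energy
levels only, with the boundary condition kept fixed?

\medskip\noindent
This question has been approached by varying the angular momentum. For radial
Schr\"odinger operators, the idea goes back to Carlson and Shubin~\cite{CS1994} and
to Rundell and Sacks~\cite{RuSa01}. Gobin, Gr\'ebert, Helffer and Nicoleau proved
uniqueness near the zero potential for several pairs of angular momenta, first for
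Schr\"odinger operators~\cite{GGHN2025} and then for AKNS
operators~\cite{GGHN2026}. In~\cite{GGHNbag}, which is the starting point of this
paper, they treated the MIT bag with the pair $(0,1)$. These two-spectra theorems
come from a linearization at zero and do not apply to large potentials. The
global theorem of~\cite{GGHN2025} uses infinitely many spectra.

\medskip\noindent
We answer the question affirmatively by varying the electric field. We keep the
conventions of~\cite{GGHNbag} and set
\[
    \J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
    \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
    V(x)=\begin{pmatrix}-q(x)&p(x)\\p(x)&q(x)\end{pmatrix}.
\]
For $\kappa\in\Z$ and $p,q,v\in L^2((0,1);\R)$, we consider on $(0,1)$ the operator
\begin{equation}\label{eq:H}
    H_\kappa(p,q,v)\,Z=\J Z'-\frac{\kappa}{x}\,\sigma_1Z+V(x)Z+v(x)Z\,,
    \qquad Z=(Z_1,Z_2)^{\tp}.
\end{equation}
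Here $q$ is the scalar potential, which includes the mass, $p$ is the tensor
potential and $v$ is the electrostatic potential. The case $v=0$ is the one
studied in~\cite{GGHNbag}. With $u_\theta=(\sin\theta,\cos\theta)^{\tp}$, the domain
consists of the $Z\in L^2(0,1)^2$ for which \eqref{eq:H} belongs to $L^2(0,1)^2$ and
\begin{equation}\label{eq:BC}
    Z(1)\cdot u_\theta=0\,,\qquad\text{together with } Z_2(0)=0 \text{ if }\kappa=0\,.
\end{equation}
The MIT bag condition is $\theta=\pi/4$. Except in Corollary~\ref{cor:pm}, any fixed
$\theta$ is allowed.

\medskip\noindent
The operator $H=H_\kappa(p,q,v)$ is self-adjoint with compact resolvent. Its
eigenvalues $\lambda_n$, $n\in\Z$, are simple. We list them in increasing order and
denote by $Z_n$ real normalized eigenfunctions. Since
$\lambda_{n+1}-\lambda_n\to\pi$ as $|n|\to\infty$,
\[
    \delta(H):=\inf_{n\in\Z}(\lambda_{n+1}-\lambda_n)>0\,.
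\]

\medskip\noindent
We call \emph{probe} a bounded, monotone and non-constant function
$\chi:(0,1)\to\R$, and we write $\osc\chi=\sup\chi-\inf\chi$. For instance, the
electrostatic potential of a nonzero bounded radial charge density of constant sign
is a probe. The operators $H$ and $H+\chi$ describe one quark before and after a
field is applied, or two quarks with different charges in the same field.

\medskip\noindent
Let $\lambda_n(t)$ be the eigenvalue of $H+t\chi$ which depends continuously on $t$
and equals $\lambda_n$ at $t=0$. We set
\begin{equation}\label{eq:data}
    \mu_n=\lambda_n(1)\,,\qquad
    d_n=\lambda_n'(0)=\int_0^1\chi(x)\,|Z_n(x)|^2\,dx\,.
\end{equation}
One has $\mu_n-\lambda_n\to\int_0^1\chi$, so the labelling of the $\mu_n$ can be read
from the two spectra. The inequality $\lambda_n<\mu_n-\inf\chi$ always holds. We say
that the spectra of $H$ and $H+\chi$ \emph{interlace} if, moreover,
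\begin{equation}\label{eq:interlace}
    \mu_n-\inf\chi<\lambda_{n+1}\qquad\text{for all } n\in\Z\,.
\end{equation}
As $\mu_n\le\lambda_n+\sup\chi$, this is automatic when $\osc\chi<\delta(H)$.

\medskip\noindent
In the first three statements, $\kappa$ and $v$ are fixed, $\chi$ is a probe,
$H=H_\kappa(p,q,v)$ and $\wt H=H_\kappa(\wt p,\wt q,v)$. A tilde marks the quantities
attached to $\wt H$, and equal spectra are labelled in the same way. The main
theorem reads as follows.

\begin{thm}\label{thm:main}
    Assume that the spectra of $H$ and $H+\chi$ interlace. If
    \[
        \Spec\wt H=\Spec H\qquad\text{and}\qquad \Spec(\wt H+\chi)=\Spec(H+\chi)\,,
    \]
    then $(\wt p,\wt q)=(p,q)$. In particular, every $(p,q)\in L^2(0,1)^2$ is
    determined, among all $L^2$ potentials, by these two spectra for any probe with
    $\osc\chi<\delta(H)$.
\end{thm}

\noindent
The hypothesis bears on the data only, and nothing is assumed on the size of the
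potentials or of their difference. We show in Subsection~\ref{sec:sharp} that
monotonicity cannot be dropped and that the inequality in \eqref{eq:interlace} must
be strict. For an infinitesimal field, no hypothesis is left.

\begin{thm}\label{thm:shift}
    If $\Spec\wt H=\Spec H$ and $\wt d_n=d_n$ for all $n$, then $(\wt p,\wt q)=(p,q)$.
    The conclusion remains true if, for each $n$, one only knows that $\wt d_n=d_n$ or
    that $|\wt Z_n(1)|=|Z_n(1)|$.
\end{thm}

\noindent
Thus each norming constant $|Z_n(1)|$ may be traded for the shift of the
corresponding level. Taking $\chi(x)=x^2$, we see that the energies and the mean
square radii of the states of one channel determine the potential. The shifts
always lie in $(\inf\chi,\sup\chi)$, and finitely many of them obey no other
constraint.

\begin{thm}\label{thm:exist}
    Let $(p,q)\in L^2(0,1)^2$, let $I\subset\Z$ be finite and let
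    $a_n\in(\inf\chi,\sup\chi)$ for $n\in I$. There is exactly one
    $(\wt p,\wt q)\in L^2(0,1)^2$ such that $\Spec\wt H=\Spec H$ and
    \[
        \wt d_n=a_n\quad(n\in I)\,,\qquad |\wt Z_n(1)|=|Z_n(1)|\quad(n\notin I)\,.
    \]
    It is obtained by minimizing an explicit strictly convex function on $\R^I$.
\end{thm}

\medskip\noindent
Two consequences involve two angular momenta. The first one recovers all three
potentials.

\begin{cor}\label{cor:three}
    Let $\kappa_1\neq\kappa_2$ and let $\chi$ be a probe. The levels $\lambda_n$ and the
    shifts $d_n$ of the two channels $\kappa_1,\kappa_2$ determine $(p,q,v)$ in
    $L^2(0,1)^3$. The same is true of the four spectra of $H_{\kappa_j}(p,q,v)$ and
    $H_{\kappa_j}(p,q,v)+\chi$, $j=1,2$, if they interlace in each channel.
\end{cor}

\noindent
In the second one, no field has to be switched on or off. It is a global theorem
for two angular momenta of one and the same three-dimensional operator.

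\begin{cor}\label{cor:pm}
    Let $\theta=\pi/4$, $\kappa\neq0$ and $q\in L^2(0,1)$. Suppose that the bag carries a
    known electrostatic potential $\chi$, which is a probe with
    $2\osc\chi<\delta(H_\kappa(0,q,0))$. Then the spectra of $H_\kappa(0,q,\chi)$ and
    $H_{-\kappa}(0,q,\chi)$ determine $q$ among all scalar potentials in $L^2(0,1)$.
\end{cor}

\medskip\noindent
The proofs use no linearization. Two isospectral operators are intertwined by an
upper triangular operator and also by a lower triangular one. We glue one triangle
for $H$ to the opposite triangle for $H+\chi$. The resulting kernel solves a
homogeneous equation whose coefficient has a sign, because $\chi$ is monotone. The
Birman--Schwinger principle~\cite{Birman1961,Schwinger1961} then turns the
interlacing condition into uniqueness for this equation.

\medskip\noindent
Transformation operators are classical~\cite{Marchenko}, and so are the isospectral
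deformations used for Theorem~\ref{thm:exist}~\cite{GG1993,Serier2006,Teschl1998}.
Theorems~\ref{thm:shift} and~\ref{thm:exist} have finite-dimensional relatives in
the monotonicity of the Toda flows~\cite{DNT1983} and in the convexity theorem of
Bloch, Flaschka and Ratiu for isospectral Jacobi matrices~\cite{BFR1990}. We have
not found the gluing argument in the literature.

\medskip\noindent
Section~2 contains the reductions and the estimates on eigenfunctions, and
Section~3 the construction of the triangular operators. Theorem~\ref{thm:main} is
proved in Section~4, and Theorems~\ref{thm:shift} and~\ref{thm:exist} in Section~5.
In Section~6 we prove the corollaries and treat Sturm--Liouville operators.

\section{Eigenfunction analysis}

\subsection{Symmetries and change of gauge}\label{sec:gauge}

A real symmetric $2\times2$ matrix is traceless if and only if it anticommutes with
$\J$. Hence
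\begin{equation}\label{eq:sym}
    \J^{-1}H_\kappa(p,q,v)\J=H_{-\kappa}(-p,-q,v)\,,
\end{equation}
where the boundary angle is shifted by $\pi/2$. Next, put $\vartheta(x)=\int_0^xv$. Then
\begin{equation}\label{eq:gauge}
    e^{-\vartheta\J}H_\kappa(p,q,v)\,e^{\vartheta\J}
    =\J\frac{d}{dx}+e^{-2\vartheta\J}\Bigl(V-\frac\kappa x\sigma_1\Bigr)
    =H_\kappa(p^\sharp,q^\sharp,0)\,,
\end{equation}
with boundary angle $\theta+\vartheta(1)$ and potential
\[
    V^\sharp=e^{-2\vartheta\J}V+\frac\kappa x\bigl(1-e^{-2\vartheta\J}\bigr)\sigma_1\,.
\]
This matrix is symmetric and traceless, and it belongs to $L^2$ by Hardy's
inequality. Both conjugations are multiplications by orthogonal matrices. They
commute with scalar functions and preserve $|Z(x)|$, so they do not affect the data
considered above.

\medskip\noindent
For $\kappa\ge0$, $v=0$ and any $\theta$, Serier proved that the operator is self-adjoint,
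that its spectrum is discrete and simple, and that with a suitable labelling
\begin{equation}\label{eq:asympt}
    \lambda_n=\Bigl(n+\operatorname{sgn}(n)\frac\kappa2\Bigr)\pi+\theta+o(1)\,,
    \qquad |n|\to\infty
\end{equation}
(see \cite[Theorem~3.1]{Serier2006}). By \eqref{eq:sym} and \eqref{eq:gauge}, this
gives the spectral properties stated in the introduction. It also shows that
$\lambda_n(t)-\lambda_n-t\int_0^1\chi$ tends to a multiple of $\pi$. Since the $\lambda_n(t)$
are Lipschitz in $t$, uniformly in $n$, this multiple is zero.

\subsection{The unperturbed case}

In the rest of this section, $\kappa\ge0$ and $v=0$. Let $\nu=\kappa+\frac12$ and
\[
    \mathbf j(z)=\sqrt{\frac{\pi z}2}\begin{pmatrix}J_{\nu-1}(z)\\-J_\nu(z)\end{pmatrix},
    \qquad
    \mathbf y(z)=\sqrt{\frac{\pi z}2}\begin{pmatrix}Y_{\nu-1}(z)\\-Y_\nu(z)\end{pmatrix}.
\]
The orders being half-integers, these vectors extend to meromorphic functions which
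are real on $\R\setminus\{0\}$. For $V=0$ and $\lambda\neq0$, the functions
$\mathbf j(\lambda x)$ and $\mathbf y(\lambda x)$ solve $HZ=\lambda Z$, and
$\det(\mathbf j,\mathbf y)=1$. Set
\[
    \rho(z)=\Bigl(\frac{|z|}{1+|z|}\Bigr)^{\kappa},\qquad \zeta=z-\frac{\kappa\pi}2\,,
\]
and let $(e_1,e_2)$ be the canonical basis of $\R^2$. The standard formulas
\cite[Chapter~10]{DLMF} give, for real $z\neq0$,
\begin{equation}\label{eq:bessel1}
    |\mathbf j(z)|\le C\rho(z)\,,\qquad |\mathbf y(z)|\le \frac C{\rho(z)}\,,
\end{equation}
and, as $z\to\pm\infty$,
\begin{equation}\label{eq:bessel2}
    \mathbf j(z)=e^{-\zeta\J}e_1+O(|z|^{-1})\,,\qquad
    \mathbf y(z)=e^{-\zeta\J}e_2+O(|z|^{-1})\,.
\end{equation}

\subsection{Estimates on the regular solution}

For real $\lambda\neq0$, define $\varphi(x,\lambda)$ by
\begin{equation}\label{eq:volterra}
    \varphi(x,\lambda)=\mathbf j(\lambda x)+\int_0^x
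    \bigl[\mathbf y(\lambda x)\,\mathbf j(\lambda t)^{\tp}
    -\mathbf j(\lambda x)\,\mathbf y(\lambda t)^{\tp}\bigr]V(t)\,\varphi(t,\lambda)\,dt\,.
\end{equation}
By \eqref{eq:bessel1}, the bracket is bounded by $C\rho(\lambda x)/\rho(\lambda t)$ for
$t\le x$. Iteration therefore gives a solution of $H\varphi=\lambda\varphi$ with
$|\varphi(x,\lambda)|\le C\rho(\lambda x)$. For $\kappa=0$, it satisfies
$\varphi(0,\lambda)=e_1$. For $\kappa\ge1$, the Wronskian shows that any independent
solution is at least of size $x^{-\kappa}$, and so is not in $L^2$. Hence every
eigenfunction with eigenvalue $\lambda$ is a multiple of $\varphi(\cdot,\lambda)$.

\begin{lemma}\label{lem:l2}
    Let $(\lambda_n)_{n\in\Z}$ be nonzero real numbers with $\lambda_n=\pi n+O(1)$. Then
    \[
        \sup_{0<x\le1}\ \sum_{n\in\Z}\bigl|\varphi(x,\lambda_n)-\mathbf j(\lambda_nx)\bigr|^2<\infty\,.
    \]
\end{lemma}

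\begin{proof}
    Put
    \[
        h(\lambda)=\int_0^1|V(t)|\min\Bigl(1,\frac1{|\lambda|t}\Bigr)dt\,,\qquad
        \varepsilon(x,\lambda)=\Bigl|\int_0^xp\,e^{2i\lambda t}dt\Bigr|
        +\Bigl|\int_0^xq\,e^{2i\lambda t}dt\Bigr|+h(\lambda)\,.
    \]
    Extend $V$ by zero. For $\lambda>0$,
    $h(\lambda)=\int_0^\infty\lambda^{-1}|V(u/\lambda)|\min(1,u^{-1})\,du$, and Minkowski's
    inequality gives $\|h\|_{L^2(0,\infty)}\le4\|V\|_{L^2}$. As $h$ is even, bounded and
    nonincreasing on $(0,\infty)$, the sequence $h(\lambda_n)$ is in $\ell^2$. The
    exponentials $e^{2i\lambda_nt}$ satisfy a Bessel inequality in $L^2(0,1)$
    (see~\cite{Young}). Therefore
    \begin{equation}\label{eq:eps}
        \sup_{0<x\le1}\sum_n\varepsilon(x,\lambda_n)^2<\infty\,.
    \end{equation}
    Since $V$ anticommutes with $\J$, we have
    $e^{\zeta\J}Ve^{-\zeta\J}=e^{2\zeta\J}V$. By \eqref{eq:bessel1} and \eqref{eq:bessel2},
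    each of $\mathbf j(z)\cdot V\mathbf j(z)$ and $\mathbf y(z)\cdot V\mathbf j(z)$ is thus a
    linear combination of $pe^{\pm2iz}$ and $qe^{\pm2iz}$, up to an error bounded by
    $C|V|\min(1,|z|^{-1})$. It follows that
    \[
        I_1=\int_0^x\mathbf j(\lambda t)\cdot V\mathbf j(\lambda t)\,dt\,,\qquad
        I_2=\int_0^x\mathbf y(\lambda t)\cdot V\mathbf j(\lambda t)\,dt
    \]
    are bounded by $C\varepsilon(x,\lambda)$. When $|\lambda|x\le1$, we also have
    $|I_1|\le C\rho(\lambda x)^2h(\lambda)$. In all cases, the first iterate
    $\mathbf y(\lambda x)I_1-\mathbf j(\lambda x)I_2$ of \eqref{eq:volterra} is bounded by
    $C\rho(\lambda x)\varepsilon(x,\lambda)$. The function
    $u(x)=|\varphi(x,\lambda)-\mathbf j(\lambda x)|/\rho(\lambda x)$ then satisfies
    \[
        u(x)\le C\varepsilon(x,\lambda)+C\int_0^x|V(t)|\,u(t)\,dt\,.
    \]
    By Gronwall's lemma,
    $u(x)\le C\bigl(\varepsilon(x,\lambda)+\|\varepsilon(\cdot,\lambda)\|_{L^2}\bigr)$, with $C$
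    independent of $x$ and $\lambda$. We conclude with \eqref{eq:eps}.
\end{proof}

\noindent
Adding a constant to $v$ only translates the spectrum. Combining this with
Subsection~\ref{sec:gauge}, we see that for all $\kappa$ and $v$ the eigenfunctions are
continuous on $[0,1]$, and that they vanish at $0$ when $\kappa\neq0$. As nontrivial
solutions of a first-order system, they do not vanish on $(0,1]$.

\section{Transformation operators}

All Hilbert spaces are real from now on. We identify a Hilbert--Schmidt operator $F$
on $L^2(0,1)^2$ with its matrix kernel $F(x,y)$, and $|F(x,y)|$ is the Euclidean norm
of this matrix. For $0<a<1$, let $P_a$ be the multiplication by the indicator function
of $(0,a)$.

\begin{prop}\label{prop:T}
    Let $H$ and $\wt H$ have the same $\kappa$, $\theta$ and $v$, and the same spectrum.
    Choose the signs so that $Z_n(1)=t_n\wt Z_n(1)$ with $t_n>0$. Then the formulas
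    \[
        TZ_n=t_n\wt Z_n\,,\qquad SZ_n=t_n^{-1}\wt Z_n
    \]
    define bounded invertible operators, with $S=(T^*)^{-1}$, and the following holds.
    \begin{enumerate}[(i)]
        \item $T$ and $S$ map $D(H)$ onto $D(\wt H)$, and $\wt HT=TH$, $\wt HS=SH$.
        \item $T=1+L$ and $S=1+K$, where $L$ and $K$ are Hilbert--Schmidt,
        $L$ is supported in $\{x<y\}$ and $K$ is supported in $\{y<x\}$.
        \item If, for some $a\in(0,1)$, $L$ vanishes on $(0,a)\times(a,1)$ or $K$ vanishes
        on $(a,1)\times(0,a)$, then $(\wt p,\wt q)=(p,q)$.
    \end{enumerate}
\end{prop}

\begin{proof}
    We may add a constant to $v$ and apply \eqref{eq:sym} and \eqref{eq:gauge} to both
    operators. So we assume that $\kappa\ge0$, that $v=0$ and that $0$ is not an
    eigenvalue. Let $b$ be a unit vector orthogonal to $u_\theta$. Let $\psi(x,\lambda)$ be the
    solution of $H\psi=\lambda\psi$ with $\psi(1,\lambda)=b$, and put
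    $\psi_n=\psi(\cdot,\lambda_n)$. The definition of $T$ amounts to $T\psi_n=\wt\psi_n$.

    \medskip\noindent
    \textbf{The Hilbert--Schmidt property.}
    Write $\varphi_n=\varphi(\cdot,\lambda_n)=c_n\psi_n$, so that $\varphi_n(1)=c_nb$. We apply
    Lemma~\ref{lem:l2} to both potentials, with the same $\lambda_n$. It gives
    \[
        \sum_n\|\wt\varphi_n-\varphi_n\|^2<\infty\,,\qquad \sum_n|\wt c_n-c_n|^2<\infty\,,
    \]
    and, with \eqref{eq:bessel2}, $\|\varphi_n\|\to1$ and $|c_n|\to1$. Hence
    $\sum_n\|\wt\psi_n-\psi_n\|^2<\infty$ and $\|\psi_n\|\to1$. The vectors $\psi_n/\|\psi_n\|$
    form an orthonormal basis, so $T-1$ is Hilbert--Schmidt and $t_n\to1$. Exchanging
    the two operators, we see that $T^{-1}-1$ is Hilbert--Schmidt too. The identity
    $S=(T^*)^{-1}$ and assertion (i) are read on the eigenbases.

    \medskip\noindent
    \textbf{The supports.}
    On $(a,1)$, the matrix $V-\kappa\sigma_1/x$ is symmetric, traceless and square
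    integrable. We use the transformation operator of such a regular Dirac
    system~\cite{AHM2005}: there is a kernel $k$, square integrable on
    $\{a<x<y<1\}$ and independent of $\lambda$, such that
    \[
        \psi(x,\lambda)=e^{\lambda(1-x)\J}b+\int_x^1k(x,y)\,e^{\lambda(1-y)\J}b\,dy\,,
        \qquad a<x<1\,.
    \]
    The Volterra operator $1+k$ is invertible on $L^2(a,1)^2$, and
    $T_a=(1+\wt k)(1+k)^{-1}$ sends the restriction of $\psi_n$ to that of $\wt\psi_n$. By
    density,
    \[
        (Tf)|_{(a,1)}=T_a\bigl(f|_{(a,1)}\bigr)\qquad\text{for all } f\in L^2(0,1)^2.
    \]
    Thus $(1-P_a)TP_a=0$ for every $a$, which means that $L$ is supported in $\{x<y\}$.
    The same is true of $T^{-1}-1$, whose adjoint is $K$. This proves (ii).

    \medskip\noindent
    \textbf{Proof of (iii).}
    By (ii), the hypothesis says that $T$ or $S$ commutes with $P_a$. Since
    $S=(T^*)^{-1}$, both do, and so does $T^*T$. Now $T^*TZ_n=t_n^2Z_n$. Suppose that
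    $t_m\neq1$ for some $m$. As $t_n\to1$, the eigenspace of $T^*T$ for $t_m^2$ is spanned
    by finitely many $Z_n$, so it consists of continuous functions. But it contains
    $P_aZ_m$, which jumps at $a$. This is a contradiction.

    Hence $t_n=1$ for all $n$, that is, $T=S$. The supports of $L$ and $K$ being disjoint,
    $T=1$. Therefore $\wt Z_n=Z_n$ and $(\wt V-V)Z_n=0$ almost everywhere. A nonzero
    symmetric traceless $2\times2$ matrix is invertible, so $\wt V=V$.
\end{proof}

\noindent
We shall use (iii) through the following observation. If $\chi$ is a probe, there is
$a\in(0,1)$ such that
\begin{equation}\label{eq:a}
    \chi(x)\neq\chi(y)\qquad\text{whenever } y<a<x\,.
\end{equation}
Indeed, for $\inf\chi<c<\sup\chi$, the set $\{\chi>c\}$ is an interval with exactly one
endpoint in $(0,1)$, and we take this endpoint for $a$.

\section{Uniqueness from two spectra}

Throughout Subsections 4.1--4.3, the hypotheses of Theorem~\ref{thm:main} are in
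force. Subtracting a constant from $\chi$, we assume that $\inf\chi=0$.

\subsection{Gluing two triangular kernels}

Let $T_0=1+L_0$ and $S_0=1+K_0$ be given by Proposition~\ref{prop:T} for the pair
$(H,\wt H)$. Let $T_1=1+L_1$ and $S_1=1+K_1$ be those of the pair
$(H+\chi,\wt H+\chi)$. Define
\begin{equation}\label{eq:F}
    F=\begin{cases}
        S_1-T_0=K_1-L_0 &\text{if $\chi$ is nonincreasing},\\[0.2em]
        T_1-S_0=L_1-K_0 &\text{if $\chi$ is nondecreasing},
    \end{cases}
\end{equation}
and
\begin{equation}\label{eq:Omega}
    \Omega(x,y)=\max\bigl(\chi(y)-\chi(x),0\bigr)\,.
\end{equation}
The identity operators cancel in \eqref{eq:F}, so $F$ is Hilbert--Schmidt. We denote
by $\Omega\cdot F$ the operator with kernel $\Omega(x,y)F(x,y)$.

\begin{lemma}\label{lem:glue}
    On $D(H)$, we have $\wt HF-FH=\Omega\cdot F$.
\end{lemma}

\begin{proof}
    Let $\chi$ be nonincreasing. From $\wt HT_0=T_0H$ and $(\wt H+\chi)S_1=S_1(H+\chi)$
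    we get
    \[
        \wt HF-FH=S_1\chi-\chi S_1=K_1\chi-\chi K_1\,.
    \]
    The kernel of this operator is $(\chi(y)-\chi(x))K_1(x,y)$. For $y<x$, we have
    $F=K_1$ and $\Omega=\chi(y)-\chi(x)$. For $y>x$, both $K_1$ and $\Omega$ vanish. This
    proves the formula. If $\chi$ is nondecreasing, the argument is the same with $L_1$ in
    place of $K_1$ and the two triangles exchanged.
\end{proof}

\subsection{A Birman--Schwinger estimate}

Since $\chi\ge0$, the coefficient \eqref{eq:Omega} satisfies
\begin{equation}\label{eq:sandwich}
    0\le\Omega(x,y)\le\chi(y)\,.
\end{equation}
This is all we need to know about it.

\begin{lemma}\label{lem:BS}
    Let $F$ be a Hilbert--Schmidt operator mapping $D(H)$ into $D(\wt H)$, such that
    $\wt HF-FH=\Omega\cdot F$. Then $\Omega\cdot F=0$.
\end{lemma}

\begin{proof}
    By \eqref{eq:interlace}, we can choose $E_n\in(\mu_{n-1},\lambda_n)$ for each $n$. The
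    branches $\lambda_m(t)$ are nondecreasing in $t$. For $0\le t\le1$, they satisfy
    $\lambda_m(t)\le\mu_{n-1}$ if $m<n$, and $\lambda_m(t)\ge\lambda_n$ if $m\ge n$. So $E_n$ is
    not an eigenvalue of $H+t\chi$ for any $t\in[0,1]$. Consider the compact self-adjoint
    operator
    \[
        B_n=\chi^{1/2}(E_n-H)^{-1}\chi^{1/2}.
    \]
    If $B_nh=t^{-1}h$ with $h\neq0$ and $0<t\le1$, then $u=(E_n-H)^{-1}\chi^{1/2}h$ is nonzero
    and $(H+t\chi)u=E_nu$, which is excluded. Hence the top $r_n$ of the spectrum of $B_n$
    satisfies $0\le r_n<1$.

    \medskip\noindent
    Let $G=\Omega\cdot F$. Let $G_1$ be the operator with kernel $G(x,y)\chi(y)^{-1/2}$, taken
    to be zero where $\chi(y)=0$. By \eqref{eq:sandwich}, $G=G_1\chi^{1/2}$ and
    $|G_1|^2\le\Omega|F|^2$ pointwise. Put
    \[
        f_n=F^*\wt Z_n\,,\qquad h_n=G_1^*\wt Z_n\,,\qquad g_n=G^*\wt Z_n=\chi^{1/2}h_n\,.
    \]
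    Computing Hilbert--Schmidt products in the basis $(\wt Z_n)$, we obtain
    \begin{equation}\label{eq:lower}
        \sum_n\|h_n\|^2=\iint|G_1|^2\le\iint\Omega\,|F|^2=\sum_n\langle f_n,g_n\rangle\,.
    \end{equation}

    \medskip\noindent
    We now apply the equation to $Z_m$ and take the scalar product with $\wt Z_n$. Since
    $\wt H\wt Z_n=\lambda_n\wt Z_n$, this gives
    \[
        (\lambda_n-\lambda_m)\langle f_n,Z_m\rangle=\langle g_n,Z_m\rangle\,.
    \]
    In particular, $\langle g_n,Z_n\rangle=0$. For $m\neq n$, the function
    $E\mapsto(E-\lambda_m)^{-1}$ is decreasing on $[E_n,\lambda_n]$, an interval which does not
    contain $\lambda_m$. Therefore
    \begin{equation}\label{eq:upper}
        \langle f_n,g_n\rangle
        =\sum_{m\neq n}\frac{\langle g_n,Z_m\rangle^2}{\lambda_n-\lambda_m}
        \le\sum_{m\neq n}\frac{\langle g_n,Z_m\rangle^2}{E_n-\lambda_m}
        =\langle h_n,B_nh_n\rangle\le r_n\|h_n\|^2.
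    \end{equation}
    By \eqref{eq:lower} and \eqref{eq:upper}, $\sum_n(1-r_n)\|h_n\|^2\le0$. Every $h_n$ is
    thus zero, and $G=0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}

By Lemmas~\ref{lem:glue} and~\ref{lem:BS}, $F$ vanishes almost everywhere on
$\{\Omega>0\}$. Let $a$ be as in \eqref{eq:a}. If $\chi$ is nonincreasing, then $\Omega>0$ and
$F=K_1$ on $(a,1)\times(0,a)$. If $\chi$ is nondecreasing, then $\Omega>0$ and $F=L_1$ on
$(0,a)\times(a,1)$. In both cases, Proposition~\ref{prop:T}\,(iii), applied to the pair
$(H+\chi,\wt H+\chi)$, gives $(\wt p,\wt q)=(p,q)$. \qed

\subsection{Optimality of the hypotheses}\label{sec:sharp}

Take $\kappa=0$, $v=0$ and $\theta=\pi/4$. Let $\Sigma$ be an orthogonal reflection of $\R^2$
which exchanges the lines $\R e_1$ and $u_\theta^\perp$. It anticommutes with $\J$. The
unitary map $Z\mapsto\Sigma Z(1-\cdot)$ therefore preserves \eqref{eq:BC} and changes $V$
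into
\[
    \check V(x)=\Sigma V(1-x)\Sigma\,.
\]
So $V$ and $\check V$ have the same spectrum, and they are different in general.

\medskip\noindent
\textbf{Monotonicity.}
If $\chi(x)=\chi(1-x)$, the same map shows that $V$ and $\check V$ also have the same
spectrum after adding $t\chi$, for every $t$. Theorems~\ref{thm:main}
and~\ref{thm:shift} both fail for such a function, however small it is.

\medskip\noindent
\textbf{Strict interlacing.}
Let $0<a<1/2$ and $\chi=\frac\pi a\mathbf 1_{(0,a)}$, which is a probe. Let $V\neq\check V$ be
supported in $(a,1-a)$, so that $\check V$ is too. In \eqref{eq:gauge} with $v=\chi$, we have
$\vartheta=\pi$ on $(a,1)$. Hence $V^\sharp=V$ and the boundary condition is unchanged. Thus
$\Spec(H+\chi)=\Spec H$, and $\mu_n=\lambda_{n+1}$ because $\int_0^1\chi=\pi$. The same holds for
$\check V$. These two distinct potentials share both spectra, and they satisfy
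\eqref{eq:interlace} with equality.

\section{The first-order shifts}

\subsection{Proof of Theorem \ref{thm:shift}}

The theorem follows from an exact identity.

\begin{prop}\label{prop:identity}
    With the notation of Proposition~\ref{prop:T}, for every bounded real function $\chi$,
    \begin{equation}\label{eq:identity}
        \sum_{n\in\Z}\bigl(t_n^{-2}-1\bigr)\bigl(\wt d_n-d_n\bigr)
        =\iint_{y<x}\bigl(\chi(x)-\chi(y)\bigr)\,|K(x,y)|^2\,dx\,dy\,.
    \end{equation}
\end{prop}

\begin{proof}
    We compute in two ways the Hilbert--Schmidt product of $S-T=K-L$ with
    $\chi S-S\chi=\chi K-K\chi$. In terms of kernels, $L$ does not contribute, and we
    obtain the right-hand side of \eqref{eq:identity}. In the basis $(Z_n)$, we have
    $(S-T)Z_n=(t_n^{-1}-t_n)\wt Z_n$. Since $S^*\wt Z_n=t_n^{-1}Z_n$, we also have
    \[
        \bigl\langle\wt Z_n,(\chi S-S\chi)Z_n\bigr\rangle=t_n^{-1}\bigl(\wt d_n-d_n\bigr)\,.
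    \]
    This gives the left-hand side.
\end{proof}

\noindent
Under the hypothesis of Theorem~\ref{thm:shift}, for each $n$ we have $\wt d_n=d_n$ or
$t_n=1$. So the left-hand side of \eqref{eq:identity} is zero. As $\chi$ is monotone, the
integrand on the right has a constant sign, and it must vanish almost everywhere. By
\eqref{eq:a}, $K=0$ on $(a,1)\times(0,a)$, and Proposition~\ref{prop:T}\,(iii) concludes the
proof. \qed

\subsection{Isospectral deformations}

We recall the finite-rank deformations of~\cite{GG1993,Serier2006,Teschl1998}, in the
form needed for Theorem~\ref{thm:exist}. Let $\mathbf Z(x)$ be the matrix with columns
$Z_n(x)$, $n\in I$. For $s\in\R^I$, set
\[
    \mathcal G(x)=\int_0^x\mathbf Z^{\tp}\mathbf Z\,,\qquad
    \Lambda=\operatorname{diag}(\lambda_n)\,,\qquad
    \mathcal C=\operatorname{diag}(e^{s_n}-1)\,.
\]
Solutions with distinct eigenvalues are linearly independent on any interval. Hence
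$\mathcal G(x)$ and $1-\mathcal G(x)$ are positive definite for $0<x<1$. Expanding in
principal minors, we find
\begin{equation}\label{eq:tau}
    \tau(x,s):=\log\det\bigl(1+\mathcal C\mathcal G(x)\bigr)
    =\log\sum_{A\subset I}\pi_A(x)\exp\Bigl(\sum_{n\in A}s_n\Bigr)\,,
\end{equation}
where $\pi_A$ is $\det(1-\mathcal G)$ times the principal minor of
$\mathcal G(1-\mathcal G)^{-1}$ indexed by $A$. Thus $\pi_A(x)>0$ and $\sum_A\pi_A(x)=1$. Since
$\mathcal G(0)=0$ and $\mathcal G(1)=1$, the matrix $1+\mathcal C\mathcal G$ is invertible on all of
$[0,1]$. We can therefore define the bounded symmetric matrices
\[
    \Gamma=(1+\mathcal C\mathcal G)^{-1}\mathcal C\,,\qquad R=\mathbf Z\Gamma\mathbf Z^{\tp}.
\]

\begin{lemma}\label{lem:deform}
    The potential $\wt V=V+\J R-R\J$ is symmetric, traceless and square integrable, and
    $\Spec\wt H=\Spec H$. Moreover, $|\wt Z_n(1)|=|Z_n(1)|$ for $n\notin I$, and
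    \begin{equation}\label{eq:mass}
        \int_0^x|\wt Z_n(y)|^2\,dy=\frac{\partial\tau}{\partial s_n}(x,s)\qquad\text{for } n\in I\,.
    \end{equation}
\end{lemma}

\begin{proof}
    The first assertions on $\wt V$ are immediate. For $m\in\Z$, put
    \[
        w(x)=\int_0^x\mathbf Z^{\tp}Z_m\,,\qquad U_m=Z_m-\mathbf Z\Gamma w\,.
    \]
    The Lagrange identity gives $\mathbf Z^{\tp}\J Z_m=(\lambda_m-\Lambda)w$ and
    $\mathbf Z^{\tp}\J\mathbf Z=\mathcal G\Lambda-\Lambda\mathcal G$. When $\mathcal C$ is invertible,
    $\Gamma^{-1}=\mathcal C^{-1}+\mathcal G$, and we deduce that
    \[
        R\J U_m=\mathbf Z(\lambda_m-\Lambda)\Gamma w\,.
    \]
    This extends to all $s$ by continuity. Next, $\Gamma'=-\Gamma\mathbf Z^{\tp}\mathbf Z\Gamma$, so
    $U_m'=Z_m'-\mathbf Z'\Gamma w-RU_m$. For the differential expression $H$, it follows that
    \[
        HU_m=\lambda_mU_m+\mathbf Z(\lambda_m-\Lambda)\Gamma w-\J RU_m
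        =\lambda_mU_m-(\J R-R\J)U_m\,.
    \]
    Put $s_m=0$ for $m\notin I$. Then $U_m(0)=Z_m(0)$ and $U_m(1)=e^{-s_m}Z_m(1)$, so $U_m$ is an
    eigenfunction of $\wt H$. The $U_m$ are the images of the $Z_m$ under the identity plus a
    Volterra operator with bounded kernel. They are therefore complete, and $\wt H$ has no
    other eigenvalue.

    Finally, $|U_m|^2=|Z_m|^2-(w^{\tp}\Gamma w)'$, which gives $\|U_m\|^2=e^{-s_m}$. This proves the
    assertion for $m\notin I$. For $n\in I$, the same identity yields
    \[
        \int_0^x|\wt Z_n|^2=e^{s_n}\bigl(\mathcal G-\mathcal G\Gamma\mathcal G\bigr)_{nn}
        =e^{s_n}\bigl(\mathcal G(1+\mathcal C\mathcal G)^{-1}\bigr)_{nn}
        =\frac{\partial\tau}{\partial s_n}\,.\qedhere
    \]
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}

Uniqueness is contained in Theorem~\ref{thm:shift}. For existence, we may change the
sign of $\chi$ and add a constant to it, so we assume that $\chi$ is nonincreasing and
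$\inf\chi=0$. Then $\chi(y)=\mathfrak m((y,1))$ almost everywhere, where $\mathfrak m=-d\chi$ is a
positive measure on $(0,1)$ of mass $\sup\chi>0$. Define
\begin{equation}\label{eq:Phi}
    \Phi(s)=\int_{(0,1)}\tau(x,s)\,d\mathfrak m(x)-\sum_{n\in I}a_ns_n\,.
\end{equation}
By \eqref{eq:tau}, $|\tau(x,s)|\le\sum_n|s_n|$, and the first two derivatives of $\tau$ in $s$ are
bounded. Its Hessian is the covariance matrix of a probability which charges every
point of $\{0,1\}^I$, so it is positive definite. Hence $\Phi$ is strictly convex. By
\eqref{eq:mass} and Fubini's theorem, the potential of Lemma~\ref{lem:deform} satisfies
\[
    \frac{\partial\Phi}{\partial s_n}(s)=\wt d_n-a_n\,,\qquad n\in I\,.
\]
It remains to see that $\Phi$ has a critical point. For $s\neq0$, dominated convergence
gives
\[
    \lim_{r\to+\infty}\frac{\Phi(rs)}r
    =\sum_{n\in I}\bigl(\sup\chi\cdot\max(s_n,0)-a_ns_n\bigr)>0\,,
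\]
because $0<a_n<\sup\chi$. A convex function on $\R^I$ which tends to $+\infty$ along every ray
from the origin attains its minimum. The minimizer provides the required potential.
\qed

\section{Applications}

\subsection{Proof of Corollary \ref{cor:three}}

Suppose that $(p,q,v)$ and $(\wt p,\wt q,\wt v)$ have the same data, and fix
$\kappa\in\{\kappa_1,\kappa_2\}$. We apply \eqref{eq:gauge} to each operator, with
$\vartheta=\int_0^xv$ and $\wt\vartheta=\int_0^x\wt v$ respectively. The spectra being equal,
\eqref{eq:asympt} and \eqref{eq:sym} show that $\vartheta(1)-\wt\vartheta(1)\in\pi\Z$. The two new
operators thus have the same boundary conditions and no electrostatic term, and their
data are unchanged. Theorem~\ref{thm:shift} or Theorem~\ref{thm:main} gives
\[
    e^{-2\vartheta\J}\Bigl(V-\frac\kappa x\sigma_1\Bigr)
    =e^{-2\wt\vartheta\J}\Bigl(\wt V-\frac\kappa x\sigma_1\Bigr)\,,
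    \qquad\kappa=\kappa_1,\kappa_2\,.
\]
Subtracting the two identities, we get $e^{-2\vartheta\J}=e^{-2\wt\vartheta\J}$. Both angles are
continuous and vanish at $0$, so they are equal. Hence $\wt v=v$, and then $\wt V=V$. \qed

\subsection{Proof of Corollary \ref{cor:pm}}

The matrix $\sigma_1$ preserves the MIT bag condition $Z_1(1)+Z_2(1)=0$, and
\[
    \sigma_1H_{-\kappa}(0,q,\chi)\sigma_1=-H_\kappa(0,q,-\chi)\,.
\]
With $H_0=H_\kappa(0,q,0)$, the data are therefore the spectra of $H_0-\chi$ and $H_0+\chi$. We
may assume that $\inf\chi=0$. If $\lambda_n(t)$ denotes the branches of $H_0+t\chi$, then
\[
    \lambda_n(1)\le\lambda_n(0)+\osc\chi<\lambda_{n+1}(0)-\osc\chi\le\lambda_{n+1}(-1)\,.
\]
So Theorem~\ref{thm:main} applies with $v=-\chi$ and the probe $2\chi$. \qed

\subsection{Sturm--Liouville operators}

Sections~4 and~5.1 use the Dirac structure only through Proposition~\ref{prop:T}. They
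therefore give a version of Borg's theorem in which the change of boundary condition
is replaced by a monotone perturbation, for instance a uniform electric field.

\begin{thm}\label{thm:SL}
    Let $H=-d^2/dx^2+q$ on $(0,1)$, with $q\in L^2((0,1);\R)$ and fixed separated
    self-adjoint boundary conditions, and let $\chi$ be a probe. Define $\lambda_n$, $\mu_n$ and
    $d_n$, $n\ge1$, as in \eqref{eq:data}. Then $(\lambda_n,d_n)_{n\ge1}$ determines $q$ in
    $L^2(0,1)$. So does $(\lambda_n,\mu_n)_{n\ge1}$, provided that $\mu_n-\inf\chi<\lambda_{n+1}$ for
    all $n\ge1$.
\end{thm}

\begin{proof}
    Let $\psi(\cdot,\lambda)$ and $\wt\psi(\cdot,\lambda)$ be the solutions for $q$ and $\wt q$ with the
    same fixed Cauchy data at $x=1$, compatible with the boundary condition there. By
    \cite[Chapter~1]{Marchenko}, $\wt\psi=(1+L)\psi$ for a bounded kernel $L$ which is supported
    in $\{x<y\}$ and independent of $\lambda$. The inverse of $T=1+L$ has the same form. If the
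    spectra coincide, then $TZ_n=t_n\wt Z_n$, with $t_n>0$ for a suitable choice of signs, and
    $t_n\to1$ because $L$ is compact. This gives assertions (i) and (ii) of
    Proposition~\ref{prop:T}.

    In the proof of (iii), the eigenspace of $T^*T$ now consists of $C^1$ functions, whereas
    $P_aZ_m$ is not $C^1$. Hence $T=1$ again, and $(\wt q-q)Z_n=0$ gives $\wt q=q$. The arguments
    of Sections~4 and~5.1 then apply without change, with any $E_1<\lambda_1$ in
    Lemma~\ref{lem:BS}.
\end{proof}

\begin{rem}
    When the second spectrum comes from a second angular momentum and there is no
    electric field, the perturbation is the matrix $(\kappa_1-\kappa_2)\sigma_1/x$. It has
    eigenvalues of both signs, and \eqref{eq:sandwich} has no counterpart. We make no
    global claim in that case, which is the setting of the local theorem
    of~\cite{GGHNbag}.
\end{rem}

\begin{thebibliography}{99}

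\bibitem{AHM2005}
S.~Albeverio, R.~Hryniv and Ya.~Mykytyuk,
\emph{Inverse spectral problems for Dirac operators with summable potentials},
Russ. J. Math. Phys. 12 (2005), 406--423.

\bibitem{Birman1961}
M.~Sh.~Birman,
\emph{On the spectrum of singular boundary-value problems},
Mat. Sb. 55 (1961), 125--174.

\bibitem{BFR1990}
A.~M.~Bloch, H.~Flaschka and T.~Ratiu,
\emph{A convexity theorem for isospectral manifolds of Jacobi matrices in a compact Lie algebra},
Duke Math. J. 61 (1990), 41--65.

\bibitem{Borg1946}
G.~Borg,
\emph{Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe},
Acta Math. 78 (1946), 1--96.

\bibitem{CS1994}
R.~Carlson and C.~Shubin,
\emph{Spectral rigidity for radial Schr\"odinger operators},
J. Differential Equations 113 (1994), 338--354.

\bibitem{Chodos1974}
A.~Chodos, R.~L.~Jaffe, K.~Johnson, C.~B.~Thorn and V.~F.~Weisskopf,
\emph{New extended model of hadrons},
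Phys. Rev. D 9 (1974), 3471--3495.

\bibitem{DNT1983}
P.~Deift, T.~Nanda and C.~Tomei,
\emph{Ordinary differential equations and the symmetric eigenvalue problem},
SIAM J. Numer. Anal. 20 (1983), 1--22.

\bibitem{GD1975}
M.~G.~Gasymov and T.~T.~Dzhabiev,
\emph{Determination of the system of Dirac differential equations from two spectra},
in: Proceedings of the Summer School in the Spectral Theory of Operators and the
Theory of Group Representations (Baku, 1968), Elm, Baku, 1975 (in Russian).

\bibitem{GGHN2025}
D.~Gobin, B.~Gr\'ebert, B.~Helffer and F.~Nicoleau,
\emph{On uniqueness of radial potentials for given Dirichlet spectra with distinct angular momenta},
arXiv:2509.26485.

\bibitem{GGHN2026}
D.~Gobin, B.~Gr\'ebert, B.~Helffer and F.~Nicoleau,
\emph{Inverse spectral analysis of singular radial AKNS operators},
arXiv:2603.21961.

\bibitem{GGHNbag}
D.~Gobin, B.~Gr\'ebert, B.~Helffer and F.~Nicoleau,
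\emph{Inverse spectral analysis for the MIT bag model},
arXiv:2611.41163.

\bibitem{GG1993}
B.~Gr\'ebert and J.-C.~Guillot,
\emph{Gaps of one-dimensional periodic AKNS systems},
Forum Math. 5 (1993), 459--504.

\bibitem{Marchenko}
V.~A.~Marchenko,
\emph{Sturm--Liouville Operators and Applications},
Birkh\"auser, Basel, 1986.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions},
\url{https://dlmf.nist.gov}.

\bibitem{RuSa01}
W.~Rundell and P.~E.~Sacks,
\emph{Reconstruction of a radially symmetric potential from two spectral sequences},
J. Math. Anal. Appl. 264 (2001), 354--381.

\bibitem{Schwinger1961}
J.~Schwinger,
\emph{On the bound states of a given potential},
Proc. Nat. Acad. Sci. U.S.A. 47 (1961), 122--129.

\bibitem{Serier2006}
F.~Serier,
\emph{Inverse spectral problem for singular Ablowitz--Kaup--Newell--Segur operators on $[0,1]$},
Inverse Problems 22 (2006), 1457--1484.

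\bibitem{Teschl1998}
G.~Teschl,
\emph{Deforming the point spectra of one-dimensional Dirac operators},
Proc. Amer. Math. Soc. 126 (1998), 2873--2881.

\bibitem{Young}
R.~M.~Young,
\emph{An Introduction to Nonharmonic Fourier Series},
Academic Press, New York, 1980.

\end{thebibliography}

\end{document}
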